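\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\FD}{\mathfrak D}
\newcommand{\FJ}{\mathfrak J}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\newcommand{\ot}{\otimes}
\newcommand{\DR}{\operatorname{DR}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\dder}{\operatorname{\mathbb{D}er}}
\newcommand{\ser}{\langle\!\langle u\rangle\!\rangle}
\newcommand{\step}[1]{\smallskip\noindent{\sc Step #1.}\enspace}

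\begin{document}

\title[The universal construction of Calabi-Yau algebras]{A short proof of the universal construction of Calabi-Yau algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ginzburg's theorem that Calabi-Yau algebras are the algebras resolved by noncommutative symplectic DG data. The symplectic form comes from a single homotopy formula in the de Rham complex of a resolution. Cyclic homology, selfdual resolutions and coherence are not needed, and dimension 2 is not a special case.

As in the original argument, the resolution is adically completed. An affine surface shows that the theorem is false without the completion.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Calabi-Yau algebras and symplectic data}

\subsection{Introduction}
The main theorem of \cite{Gi}, Theorem 3.6.4, has two parts. If the derived Hamiltonian reduction $(\FD,\fd)$ of a smooth symplectic DG algebra has homology in degree zero only, then this homology is a Calabi-Yau (CY) algebra. Conversely, every CY algebra subject to some finiteness conditions arises from a homologically symplectic DG algebra in this way.

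We prove both parts. The idea for the converse is as follows. The CY condition gives a 1-form of top degree on a resolution $\FD$. If this form is $dt$ for a generator $t$, then $\fd t$ is the moment map of a 2-form, and that 2-form is automatically nondegenerate on homology. So everything depends on the exactness of the 1-form. We deduce it from the identity
$$[d+L_\fd,\,i_E]=E+i_\fd,$$
where $E$ is the Euler derivation. On a complete algebra, the right hand side is invertible in positive degrees.

The theorem is stated in \S\ref{result} and proved in \S\S\ref{duality}--\ref{constr}, with two homological statements deferred to \S\ref{homalg}. The example in \S\ref{example} is not part of the proof. No result of \cite{Gi} is used.

\subsection{Calabi-Yau condition}
Algebras are unital $\C$-algebras. We write $A^e=A\ot A^{\rm op}$, and $M^\vee=\Hom_{A^e}(M,A\ot A)$ for the dual of a bimodule $M$. An algebra $A$ is \emph{homologically smooth} if it has a bounded resolution by finitely generated projective bimodules. It is \emph{CY of dimension $n+2$} if, in addition, there is a selfdual isomorphism $\RHom_{A^e}(A,A\ot A)[n+2]\cong A$ in the derived category of bimodules. This implies bimodule isomorphisms
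\begin{equation}\label{cy}
\Ext^k_{A^e}(A,A\ot A)\cong\begin{cases}A&\text{if } k=n+2,\\ 0&\text{otherwise.}\end{cases}
\end{equation}

\subsection{Symplectic data}
Let $D=\bigoplus_{r\ge0}D_r$ be a graded algebra and $\Om D=T_D(\Om^1D)$ its algebra of noncommutative forms. The word \emph{degree} refers to the grading induced from $D$. A $p$-form of degree $r$ has parity $p+r$, and commutators are super-commutators. Put $M_\natural=M/[D,M]$ for a bimodule $M$, and
$$\DR D=\Om D/[\Om D,\Om D]=\textstyle\bigoplus_{p,r}\DR^p_rD .$$
Thus $\DR^pD$ is the space of coinvariants of the cyclic rotation on $(\Om^pD)_\natural$.

One calls $D$ \emph{smooth} if $\Om^1D$ is a finitely generated projective bimodule. In that case, a form $\om\in\DR^2D$ symmetrizes to an element of $\Om^1D\ot_{D^e}\Om^1D$, that is, to a map
$$\imath^\om:\ \dder D:=(\Om^1D)^\vee\longrightarrow\Om^1D .$$
This is the reduced contraction of \cite{CBEG}. Reduced contraction with the distinguished double derivation is a map $\imath:\DR^pD\to\Om^{p-1}D$, recalled in \S\ref{calc}.

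\begin{defn}\label{data}
\emph{Homologically symplectic data} of degree $n\ge0$ consist of
\begin{enumerate}
\item[(a)] a smooth graded algebra $D$ such that $\Om^1D$ is generated in degrees $\le n$;
\item[(b)] a derivation $\xi$ of $D$ of degree $-1$, with $\xi^2=0$ and $\C\cap\xi(D)=0$;
\item[(c)] elements $\om\in\DR^2_nD$ and $w\in D_n$, with $d\om=0$, $L_\xi\om=0$ and $dw=\imath\om$,
\end{enumerate}
such that $\imath^\om$ is a quasi-isomorphism for the differentials $L_\xi$. The data are \emph{symplectic} if $\imath^\om$ is bijective.
\end{defn}

The form $\om$ determines the \emph{moment map} $w$, up to a constant when $n=0$. Since $\imath$ and $d$ anticommute with $L_\xi$, we have $d(\xi w)=0$. So $\xi w$ is a constant, and it vanishes by (b). We obtain a DG algebra
$$\FD=D*\C[t],\qquad \deg t=n+1,\qquad \fd|_D=\xi,\qquad \fd t=w .$$

\subsection{Completions}\label{compl}
The algebra $D$ constructed in \cite[\S3.9]{Gi} is completed along the ideal of relations of $A$, and it is treated there as a smooth algebra. We make this convention explicit.

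A \emph{complete algebra} is a graded algebra $D$ with a graded ideal $J\supset D_{>0}$, such that $D=\varprojlim D/J^m$ in each degree and all $D/J^m$ are finitely generated. Here $J^m$ denotes the closure of the $m$-th power. Tensor powers, forms, free products and commutator quotients are formed for $D/J^m$, and one then passes to the limit in each degree. All maps are continuous, and differentials take values in $J$. Smoothness means that $\Om^1D$ is a topological direct summand of a free $D^e$-module of finite rank. Tensoring with such a summand needs no further completion.

We write $\FJ$ for the ideal $(J,t)$ of $D*\C[t]$. \emph{Complete data} are defined as in Definition \ref{data}, with $D$ complete and $J_0=\fd(\FD_1)$. So $H_0(\FD)=D/J$ is an ordinary algebra. Data without any completion are called \emph{ordinary}.

\subsection{Main result}\label{result}

\begin{thm}\label{main}
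{\rm(i)} Let $(D,\xi,\om,w)$ be homologically symplectic data of degree $n$, ordinary or complete, such that $H_k(\FD)=0$ for $k\ne0$. Then $H_0(\FD)$ is CY of dimension $n+2$.

{\rm(ii)} Let $A$ be a finitely generated, homologically smooth algebra that satisfies \eqref{cy} for some $n\ge0$. Then $A$ is CY of dimension $n+2$, and there are complete homologically symplectic data of degree $n$ with
$$H_0(\FD)\cong A,\qquad H_k(\FD)=0\quad\text{for all } k\neq0 .$$
\end{thm}

This contains \cite[Theorem 3.6.4]{Gi}, with the completion used in its proof. There, part (i) is stated for symplectic data. Part (ii) is stated for \emph{friendly} algebras, which are in addition finitely presented and coherent. The word `complete' cannot be removed from part (ii), even for friendly algebras: see Proposition \ref{counter}.

\subsection{Earlier work}
The argument for part (ii) in \cite[\S3.9]{Gi} is a sketch, and it leaves out $n=0$. It relies on a lifting of bimodule complexes (Lemma 3.9.2), on the assertion that $dt$ represents the fundamental class (proof of Lemma 3.9.8), and on selfdual resolutions (\S\S9.1--9.2). The assertion about $dt$ is an exactness property of the CY structure. Davison \cite{Da} showed that uncompleted CY algebras need not be exact.

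The closest theorem is that of Van den Bergh \cite{VdB}. For pseudo-compact quotients of completed path algebras, he deduces exactness from Goodwillie's theorem and then obtains a Darboux normal form. Keller and Liu \cite{KL} extend this to the relative case. These results have a stronger conclusion than Theorem \ref{main}(ii), but they are local. We take from \cite{VdB} the plan of making a primitive of the fundamental class into the top generator. It is also shown there that selfduality is automatic.

Our proof of part (i) condenses the diagram of \cite[\S3.8]{Gi} into one cycle, in the extended de Rham complex of Ginzburg and Schedler \cite{GS}, as reformulated by Yeung \cite{Ye}. The passage from $w$ to $\om$ follows \cite[Lemma 3.9.8]{Gi}. In commutative shifted symplectic geometry, the Euler field is used to strictify forms by Brav, Bussi and Joyce \cite{BBJ}, and contraction with the differential by Bouaziz and Grojnowski \cite{BG}. Lemma \ref{poincare} is a noncommutative, adic relative of their arguments. We have not found that lemma, or Proposition \ref{counter}, in the literature.

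\section{Noncommutative calculus and duality}\label{duality}

\subsection{Contractions}\label{calc}
For a derivation $X$ of $D$, let $i_X$ be the derivation of $\Om D$ with $i_Xa=0$ and $i_X(da)=Xa$. Put $L_X=[i_X,d]$. If $X$ is odd, then $L_Xa=Xa$ and $L_X(da)=-d(Xa)$.

Adjoin to $\Om D$ a free even variable $e$, killed by $d$ and $L_X$. Let $\delta$ be the odd derivation of $\Om D*\C[e]$ with
$$\delta a=0,\qquad\delta e=0,\qquad \delta(da)=[a,e].$$
Following \cite{GS}, we define $\imath$ by $\delta\alpha=e\cdot\imath\alpha$ modulo commutators. The opposite sign convention amounts to replacing $t$ by $-t$. On generators one checks that $[L_\xi,\delta]=0$ and that $[d,\delta]=[-,e]$ is inner. Hence $\imath$ anticommutes with $L_\xi$ and with $d$.

Recall the Hochschild and Karoubi operators on $\Om D$. With $|\cdot|$ denoting parity,
$$b(\alpha\,da)=(-1)^{|\alpha|}[\alpha,a],\qquad \kappa(\alpha\,da)=(-1)^{|\alpha||da|}\,da\,\alpha .$$
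One has $b^2=0$ and $bd+db=1-\kappa$, so $\kappa$ commutes with $b$. On $(\Om^pD)_\natural$, the operator $\kappa$ is the cyclic rotation. Applying $\delta$ to each of the $p$ factors in turn gives
\begin{equation}\label{iota}
\imath=b\,(1+\kappa+\dots+\kappa^{p-1}).
\end{equation}

\begin{lem}\label{moment}
Let $D$ be smooth, ordinary or complete.

{\rm(i)} The map $\imath$ is injective on $\DR^pD$ for $p\ge2$.

{\rm(ii)} Let $w\in D_n$ satisfy $dw=0$ in $\DR^1D$. Then $dw=\imath\om$ in $\Om^1D$, for a closed form $\om\in\DR_n^2D$. If $\xi w=0$, then $L_\xi\om=0$.
\end{lem}

\begin{proof}
Apply the exact functor $\Om^1D\ot_{D^e}-$ to the canonical sequence
$$0\to\Om^{p-1}D\to\Om^{p-2}D\ot D\to\Om^{p-2}D\to0 .$$
The result is the exact sequence
$$0\to(\Om^pD)_\natural\xrightarrow{\ b\ }\Om^{p-1}D\to(\Om^{p-1}D)_\natural\to0 .$$
Symmetrization embeds $\DR^pD$ into $(\Om^pD)_\natural$, so (i) follows from \eqref{iota}.

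In (ii), the sequence for $p=2$ gives $dw=b\beta$ for some $\beta$. Since $b\kappa\beta=\kappa\,dw=dw$, the form $\om=\beta/2$ satisfies $\imath\om=dw$. Finally, $\imath\,d\om=-d\,dw=0$ and $\imath L_\xi\om=-L_\xi dw=d(\xi w)$. The remaining claims follow from (i).
\end{proof}

\subsection{Preparation}
We call a DG module \emph{finite} if its underlying graded module is finitely generated and projective. The next lemma is proved in \S\ref{finite_pf}.

\begin{lem}\label{finite}
Let $S$ be a nonnegatively graded DG algebra, ordinary or complete. Let $S\to A$ be a surjection onto an algebra placed in degree $0$, with $A=S/J$ in the complete case. Let $M$ be a finite DG bimodule, and put $M_A=A^e\ot_{S^e}M$.

{\rm(i)} The functor $M\ot_{S^e}-$ preserves quasi-isomorphisms. If $M$ is acyclic, so is $M_A$.

{\rm(ii)} If $S$ is complete and $M_A$ is acyclic, then $M$ is acyclic.

{\rm(iii)} If $S\to A$ is a quasi-isomorphism, so are $S^e\to A^e$ and $\Om^pS\to\Om^pA$.
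\end{lem}

\subsection{Proof of part (i) of Theorem \ref{main}}
The following proposition is used for both parts of the theorem. It does not assume that $\om$ is nondegenerate.

\begin{prop}\label{theta}
Let $(D,\xi,\om,w)$ satisfy conditions {\rm(a)--(c)} of Definition \ref{data}, and let $\FD\to A=H_0(\FD)$ be a quasi-isomorphism. Then $A$ has a bounded resolution $K_A$ by finitely generated projective bimodules, with a selfdual chain map
$$\theta:\ K_A^\vee[n+2]\longrightarrow K_A$$
that is bijective in degree $0$. Moreover, $\theta$ is a quasi-isomorphism iff $(\imath^\om)_A$ is.
\end{prop}

\begin{proof}
Put $K=\FD e\FD\oplus\Om^1\FD[1]$, with $e$ in degree $0$ and with differential $L_\fd+\delta$. This is the cone of the inclusion $\Om^1\FD\to\FD\ot\FD$, so it is quasi-isomorphic to $\FD$. It is finite, because
$$\Om^1\FD=(\FD^e\ot_{D^e}\Om^1D)\oplus\FD\,dt\,\FD .$$
By Lemma \ref{finite}(i),(iii), the complex $K_A$ is a resolution of $A$. It consists of $AeA$ in degree $0$, of $(\Om^1D)_A[1]$ in degrees $1,\dots,n+1$, and of $A\,dt\,A$ in degree $n+2$.

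In the commutator quotient of $T_\FD K=\Om\FD*\C[e]$ we have $e[t,e]=0$. Therefore
$$(L_\fd+\delta)(\om+e\,dt)=L_\xi\om+e\,(\imath\om-dw)=0 .$$
Symmetrizing $\om+e\,dt$, we get a symmetric cycle of degree $n+2$ in $K_A\ot_{A^e}K_A$. This is a selfdual chain map $\theta$. Up to signs, it is the identity of $A\ot A$ in degrees $0$ and $n+2$, and it is $(\imath^\om)_A$ in the degrees between. The last claim follows.
\end{proof}

Under the assumptions of Theorem \ref{main}(i), the cone of $\imath^\om$ is a finite acyclic DG bimodule over $D$. By Lemma \ref{finite}(i), $(\imath^\om)_A$ is a quasi-isomorphism. Hence so is $\theta$, and $A$ is CY of dimension $n+2$.\qed

\section{Construction of symplectic data}\label{constr}

\subsection{A resolution}
Let $A$ be as in Theorem \ref{main}(ii). We start from the following resolution, constructed in \S\S\ref{lin}--\ref{res_pf}.

\begin{prop}\label{res}
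There are a smooth complete algebra $D$, with $D/J=A$ and with $\Om^1D$ generated in degrees $\le n$, and a differential $\fd$ on $\FD=D*\C[t]$, $\deg t=n+1$, which preserves $D$ and has the following properties.

{\rm(i)} The map $\FD\to A$ is a quasi-isomorphism.

{\rm(ii)} The complex $P=(\Om^1\FD)_A$ is a resolution of $\Om^1A$, and the generator $dt$ of its top term $P_{n+1}=A\,dt\,A$ is a cycle in $P_\natural$.
\end{prop}

\subsection{Poincar\'e lemma}
This is the main point of the proof.

\begin{lem}\label{poincare}
Let $(\FD,\fd)$ be a complete DG algebra. Consider
$$C=\prod_{p\ge0,\ r>0}\DR^p_r\FD,$$
the quotient of $\prod_{p,r\ge0}\DR^p_r\FD$ by its part of degree $0$. Then every $(d+L_\fd)$-cycle in $C$ is a boundary.
\end{lem}

\begin{proof}
Let $E$ be multiplication by the degree, a derivation of $\FD$ and of $\Om\FD$. The operators $d$, $L_\fd$, $i_E$, $i_\fd$ are bihomogeneous and preserve the part of degree $0$, so they act on $C$. For $a\in\FD_r$ we compute
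$$[L_\fd,i_E](da)=r\,\fd a-(r-1)\,\fd a=\fd a .$$
Thus the derivations $[L_\fd,i_E]$ and $i_\fd$ agree on generators. Since $[d,i_E]=E$, we obtain
$$[d+L_\fd,\,i_E]=E+i_\fd .$$

The operator $E$ is invertible on $C$. The operator $i_\fd$ replaces a factor $da$ by $\fd a\in\FJ$. So the $p$-form component of $(E^{-1}i_\fd)^k\alpha$ consists of products that have $k$ factors from $\FJ$, separated into at most $p+1$ groups by differentials. Such a product vanishes in $\DR^p(\FD/\FJ^m)$ once $k\ge(p+1)m$. Hence the geometric series for $(1+E^{-1}i_\fd)^{-1}$ converges. So $E+i_\fd$ is a null-homotopic automorphism of $C$, and $C$ is acyclic.
\end{proof}

\subsection{Proof of part (ii) of Theorem \ref{main}}
Take $\FD$ and $P$ from Proposition \ref{res}, and put $\xi=\fd|_D$. Then $\xi(D)\subset J$, so conditions (a) and (b) of Definition \ref{data} hold. The rest of the proof has three steps.

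\step1 \emph{The fundamental class is exact.}
By Lemma \ref{finite}(i),(iii), for every $p\ge0$ we have a quasi-isomorphism
\begin{equation}\label{forms}
(\Om^{p+1}\FD)_\natural=\Om^1\FD\ot_{\FD^e}\Om^p\FD\longrightarrow P\ot_{A^e}\Om^pA .
\end{equation}
The case $p=0$ gives an $L_\fd$-cycle $\eta_1\in\DR^1_{n+1}\FD$ whose image in $P_\natural$ is $dt$.

Let $p\ge1$. The target of \eqref{forms} vanishes in degrees $>n+1$. Its homology in the top degree $n+1$ vanishes too. Indeed, $\Om^pA$ embeds into the free bimodule $A^{\ot(p+1)}$, and $H_{n+1}(P)=0$. Taking cyclic coinvariants, we find
$$H_r(\DR^{p+1}\FD,\,L_\fd)=0\qquad\text{for } p\ge1,\ r\ge n+1 .$$
So we can choose forms $\eta_p\in\DR^p_{n+p}\FD$ inductively, such that $d\eta_p+L_\fd\eta_{p+1}=0$ for all $p\geq1$. (At each stage $d\eta_p$ is an $L_\fd$-cycle, by the previous equation.) The sum $\eta_1+\eta_2+\cdots$ is a cycle in $C$, hence a boundary by Lemma \ref{poincare}. Its component in $\DR^1_{n+1}\FD$ reads
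\begin{equation}\label{exact}
\eta_1=dt'+L_\fd\zeta,\qquad t'\in\FD_{n+1},\quad\zeta\in\DR^1_{n+2}\FD .
\end{equation}

\step2 \emph{The form $\om$.}
Only the class of $t'$ modulo commutators matters. For degree reasons we may therefore assume that $t'=ft+s$, with $f\in D_0$ and $s\in D_{n+1}$.

Project \eqref{exact} to $P_\natural$. The terms $\zeta$ and $ds$ go to zero, since $(\Om^1D)_A$ lives in degrees $\le n$ and $P_{n+2}=0$. The term $df\cdot t$ goes to zero as well. So $dt=\bar f\,dt$, where $\bar f\in A$ is the image of $f$. Thus $f\in1+J$ is invertible, and $\FD=D*\C[t']$.

Put $w=\fd t'\in\FD_n=D_n$. Then $\xi w=0$. By \eqref{exact}, in $\DR^1\FD$ we have
$$dw=-L_\fd\,dt'=-L_\fd\eta_1=0 .$$
The retraction of graded algebras $\FD\to D$, $t\mapsto0$, shows that $dw=0$ in $\DR^1D$. Now Lemma \ref{moment} provides a form $\om$ satisfying condition (c). The DG algebra associated with $(D,\xi,\om,w)$ is $\FD$ itself, with generator $t'$. Also $J_0=\fd(\FD_1)$, since $H_0(\FD)=A$.

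\step3 \emph{Nondegeneracy.}
Consider the map $\theta$ of Proposition \ref{theta}. By \eqref{cy}, its source is a resolution of $A$, as is its target. Since $\theta$ is onto in degree $0$, it induces a surjective bimodule map $A\to A$. Such a map is multiplication by a central unit. So $\theta$ is a quasi-isomorphism, and $A$ is CY of dimension $n+2$.

It follows that $(\imath^\om)_A$ is a quasi-isomorphism. Lemma \ref{finite}(ii), applied to the cone of $\imath^\om$, shows that $\imath^\om$ is one as well.\qed

\section{The completion is necessary}\label{example}

\subsection{An affine surface}
Let $A=\C[X]$, where
$$X=\{xyz=x+y-1\}\subset\C^3 .$$
This surface is smooth, and the residue form $\sigma=dx\wedge dy/(xy)$ is regular and nowhere zero on it. So $A$ satisfies \eqref{cy} with $n=0$. It is friendly, since $A^e$ is a regular noetherian ring of finite type.

The only units of $A$ are constants. Indeed, $X$ contains the torus $xy\ne0$, so a unit has the form $c\,x^iy^j$. The lines $\{x=0,\,y=1\}$ and $\{x=1,\,y=0\}$ in $X$ force $i=j=0$.

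For $n=0$, ordinary data consist of an ungraded smooth algebra $D$, a symplectic form $\om$ and a moment map $w$. In this case $H_0(\FD)=D/DwD$.

\begin{prop}\label{counter}
There are no ordinary data of degree $0$ with $D/DwD\cong A$.
\end{prop}

Thus Theorem 3.6.4(ii) and Corollary 3.6.5 of \cite{Gi} fail if `smooth' is read without completion. The obstruction is arithmetic: ordinary data would give $\sigma$ a formal primitive whose denominators involve only finitely many primes.

\subsection{Taylor expansions}
Write $\mathcal O\ser$ for the ring of noncommutative power series in $u_1,\dots,u_k$ over a ring $\mathcal O$. We need an analogue of Eisenstein's theorem on algebraic functions.

\begin{lem}\label{taylor}
Let $D$ be an ordinary smooth algebra, $\chi:D\to\C$ a character with kernel $\fm$, and $w\in D$. Let $s_1,\dots,s_k\in\fm$ give a basis of $\fm/\fm^2$. Then there are a homomorphism $\varphi:D\to\C\ser$ with constant term $\chi$ and a finitely generated subring $\mathcal O\subset\C$, such that $\varphi(s_j)=u_j$ and $\varphi(w)\in\mathcal O\ser$.
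\end{lem}

\begin{proof}
Since $\Om^1D$ is projective, there are derivations $\pa_1,\dots,\pa_k:D\to D\ot D$ such that $(\chi\ot\chi)(\pa_is_j)$ is the identity matrix. Extend them to a finite generating set $\{\pa_l\}$ of $\dder D$. Put $\rho_l=(\chi\ot1)\pa_l$ and $\lambda_l=(1\ot\chi)\pa_l$, so that
$$\rho_l(fg)=\rho_l(f)\,g+\chi(f)\,\rho_l(g).$$
Define $\varphi$ recursively by $\varphi(f)=\chi(f)+\sum_{i\le k}u_i\,\varphi(\rho_if)$. Induction on the order in $u$ shows that $\varphi$ is a homomorphism. Also, $\varphi(s_j)=u_j+{}$higher terms.

For $f\in D$, let $U(f)$ be the smallest subspace such that all $\pa_lf$ lie in $D\ot U(f)$. It is finite dimensional and contains $\rho_if$. Each of the maps
$$(1\ot\rho_i)\pa_l-(\lambda_l\ot1)\pa_i$$
is a derivation $D\to D\ot D$, because both terms violate the Leibniz rule on $fg$ by the same amount $\lambda_lf\ot\rho_ig$. Express these derivations through the generators $\pa_l$. We get a finite set $\Gamma\subset D$, independent of $f$, such that
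$$\rho_iU(f)\subset U(f)+\textstyle\sum_{\gamma\in\Gamma}\gamma\,U(f).$$

Let $Y$ consist of the elements $f\in\Gamma\cup\{w,s_1,\dots,s_k\}$ together with bases of their spaces $U(f)$. For $y\in Y$, each $\rho_iy$ is a polynomial in elements of $Y$. Let $\mathcal O$ be generated by the coefficients of these polynomials and by $\chi(Y)$. The $\mathcal O$-algebra generated by $Y$ is stable under the $\rho_i$, and $\chi$ maps it to $\mathcal O$. Hence $\varphi(Y)\subset\mathcal O\ser$. Finally, compose $\varphi$ with the inverse of the substitution $u_j\mapsto\varphi(s_j)$, which is defined over $\mathcal O$.
\end{proof}

\subsection{Proof of Proposition \ref{counter}}
Suppose that such data exist. Let $\fm\subset D$ be the ideal of a point of $X$. The form $dw=\imath\om$ is a sum of commutators, so it vanishes in $\C\ot_D\Om^1D\ot_D\C=\fm/\fm^2$. Hence $w\in\fm^2$, and $\fm/\fm^2$ is the cotangent space of $X$. As $\imath^\om$ is bijective, the image of $\om$ in $\Lambda^2(\fm/\fm^2)$ is nonzero. So $\om$ induces a nowhere vanishing 2-form on $X$. This form is $c\,\sigma$ for a constant $c\neq0$.

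Apply Lemma \ref{taylor} at the point $(1,1,1)$, with $s_1,s_2$ lifting $1-x$ and $1-y$. The abelianization of $\varphi$ is the Taylor expansion on $X$, since $s_1,s_2$ generate every quotient $D/\fm^r$.

We have $d\varphi(w)=\imath\varphi(\om)$, so $d\varphi(w)=0$ in $\DR^1\C\ser$. Contract with the derivation that counts word length. It follows that the coefficients of $\varphi(w)$ add up to zero over each class of cyclic words. Hence
$$\varphi(w)=[u_1,a_1]+[u_2,a_2],\qquad a_i\in\mathcal O\ser .$$
By \eqref{iota}, $\imath(da\,du)=d[u,a]$. Lemma \ref{moment}(i) now gives $\varphi(\om)=\sum_i da_i\,du_i$. Abelianizing, we find
$$\frac{c\,du_1\wedge du_2}{(1-u_1)(1-u_2)}=d\bar a_1\wedge du_1+d\bar a_2\wedge du_2,\qquad \bar a_i\in\mathcal O[[u_1,u_2]] .$$
The coefficient of $(u_1u_2)^{q-1}$ shows that $c\in q\,\mathcal O$ for every integer $q\ge1$. So the finitely generated ring $\mathcal O[c^{-1}]$ contains $\mathbb Q$. This is impossible, because its residue fields are finite.\qed

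\section{Some homological algebra}\label{homalg}

\subsection{Proof of Lemma \ref{finite}}\label{finite_pf}
(i) A finitely generated graded projective module over $S^e$ is induced from its degree zero part $(S^e)_0$. Filter $M$ by the submodules generated in degrees $\le r$. This is a finite filtration by DG submodules, split in the graded sense. Its quotients are direct summands of finite sums of shifts of $S^e$. Therefore $M\ot_{S^e}-$ and $\Hom_{S^e}(M,-)$ preserve quasi-isomorphisms. If $M$ is acyclic, then $\Hom_{S^e}(M,M)$ is acyclic. So $M$ is contractible, and so is $M_A$.

(ii) The bounded acyclic complex of projectives $M_A$ has a contraction. Lift it to an $S^e$-linear map $h:M\to M$. The commutator of $h$ with the differential is the identity modulo $\ker(S^e\to A^e)$, so it is invertible by completeness. Hence $M$ is acyclic.

(iii) In the ordinary case this is the K\"unneth formula, as $\Om^pS=S\ot(S/\C)^{\ot p}$. The same applies in the complete case, once the acyclic complex $J$ is known to have a \emph{continuous} contraction. For this it suffices to find a continuous linear section of the differential $u:J_{r+1}\to Z$, where $Z\subset J_r$ is the closed subspace of cycles.

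We use the argument of the open mapping theorem. Let $Z^m$ be the closure of $u(J^m_{r+1})$. Since $J/J^m$ has countable dimension, $Z$ is a countable union of closed subspaces that contain $Z^m$ with finite codimension. By Baire's theorem one of them is open, so $Z^m$ is open. As $Z^m\subset J^m$, the $Z^m$ form a basis of neighbourhoods of zero. Choose subspaces $W_m\subset J^m_{r+1}$ that map isomorphically onto $Z^m/Z^{m+1}$. Then $u$ induces a topological isomorphism $\prod_m W_m\to Z$, whose inverse gives the section.\qed

\subsection{A bimodule resolution}\label{lin}
From now on, $A$ is as in Theorem \ref{main}(ii).

\begin{lem}\label{linres}
There is a resolution $0\to P_{n+1}\to\dots\to P_0\xrightarrow{\varepsilon}\Om^1A\to0$ by finitely generated projective bimodules, such that $P_{n+1}$ is free on one generator, and this generator is a cycle in $P_\natural$.
\end{lem}

\begin{proof}
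Any resolution $R$ of $A$ by finitely generated projectives can be \emph{normalized}, so that it ends with the multiplication map $A\ot A\to A$. To do this, lift multiplication to a map $A\ot A\to R_0$. Replace $R_0$ by $A\ot A$, and $R_1$ by the fibre product $R_1\times_{R_0}(A\ot A)$. The latter is the kernel of a surjection $R_1\oplus(A\ot A)\to R_0$, so it is finitely generated and projective. The new resolution maps to $R$ by a homotopy equivalence, which is the identity in degrees $\ge2$.

By \eqref{cy}, we may take $R$ of length $n+2$: a top term of higher degree splits off, because the dual of the top differential is onto. Normalize $R$. By \eqref{cy} again, $R^\vee[n+2]$ is a resolution of $A$, and its top term is free of rank one. In $(R^\vee)_\natural=\Hom_{A^e}(R,A)$, the generator is the augmentation, which is a cycle.

Now normalize $R^\vee[n+2]$. Since $n+2\ge2$, this changes neither the top term nor the top homology after applying $(-)_\natural$. Deleting the bottom term $A\ot A$ gives $P$.
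\end{proof}

\subsection{Proof of Proposition \ref{res}}\label{res_pf}
We use two standard facts \cite[\S\S2,\,5]{CQ}. Let $B=T(V)$ be a free algebra and $A=B/J$. Then $(\Om^1B)_A=A\ot V\ot A$, and
\begin{equation}\label{CQ}
0\to J/J^2\xrightarrow{\ d\ }(\Om^1B)_A\to\Om^1A\to0\ \text{ is exact},\qquad T_A(J/J^2)\cong\gr_JB .
\end{equation}
For $V$ graded and finite dimensional, the completion $\widehat B$ is smooth. Smoothness and the statements \eqref{CQ} are inherited by $\widehat B$ and by its retracts over $A$.

Take $P$ from Lemma \ref{linres}, and extend $\varepsilon$ by zero in positive degrees.

\step1 \emph{The algebra.}
Put $M=P_0\oplus\dots\oplus P_n$. Choose a graded complement $M'$ such that $M\oplus M'=A\ot W\ot A$, with $W$ finite dimensional and in degrees $0,\dots,n$. Choose a finitely generated free algebra $B'$ mapping onto $A$, and put $Q'=(\Om^1B')_A$. Let $B=B'*T(W)$, with $W$ mapping to zero in $A$. Then
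$$Q:=(\Om^1B)_A=Q'\oplus M\oplus M' .$$
By projectivity there are graded maps $u:M\to Q'$ and $v:Q'\to M$ over $\Om^1A$. The maps
$$x\mapsto(ux,\,x,\,0)\qquad\text{and}\qquad(q,x,x')\mapsto vq+x-vux$$
make $M$ a retract of $Q$ over $\Om^1A$. Let $\pi$ be the corresponding idempotent of $Q$.

The image of $1-\pi$ lies in $J/J^2$. So for each generator $g$ of $B$ we can pick a homogeneous $\psi(g)\in g+J$ with $d\psi(g)=\pi(dg)$ in $Q$. This defines an endomorphism $\psi$ of $B$ over $A$ that induces $\pi$ on $Q$. By \eqref{CQ}, $\psi$ is idempotent on $\gr_JB$. Hence $\psi^m(\psi-1)^m=0$ on $B/J^m$, and we have the Fitting decomposition
$$B/J^m=\operatorname{im}\psi^m\oplus\ker\psi^m .$$
The first summand is a subalgebra and the second is an ideal. So the projections onto the first summands define an idempotent algebra endomorphism of $\widehat B$. It still induces $\pi$ on $Q$, since on $B/J^2$ it is a polynomial in $\psi$ with value $0$ at $0$ and value $1$ at $1$. Let $D$ be its image.

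Then $D$ is smooth, $\Om^1D$ is generated in degrees $\le n$, and $(\Om^1D)_A=M$. The algebra $\FD=D*\C[t]$ is a retract of the completion of $B*\C[t]$. We identify $dt$ with the generator of $P_{n+1}$, and obtain
$$(\Om^1\FD)_A=P,\qquad \FJ^m/\FJ^{m+1}=N^{\ot m},\qquad\text{where } N=\ker(\varepsilon:P\to\Om^1A).$$
Here the tensor powers are over $A$. Since $\Om^1A$ is projective as a right module, $N$ is a bounded acyclic complex of projective right modules. Thus $N^{\ot m}$ is acyclic for all $m\ge1$.

\step2 \emph{The differential.}
Let $\ell:P\to N\subset P$ be the negative of the differential of $P$; the sign accounts for $L_\fd d=-d\fd$. We also write $\ell$ for the induced differential on $N^{\ot m}$. By smoothness, any bimodule map $P\to N^{\ot m}$ lifts to a derivation $\FD\to\FJ^m$. Lift $\ell$ to a derivation $\fd$ of degree $-1$. It induces $\ell$ on each $N^{\ot m}$, and $\fd^2$ takes values in $\FJ^2$.

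Suppose that the derivation $\fd^2$ takes values in $\FJ^m$, where $m\ge2$. It commutes with $\fd$, so it induces a chain map $P\to N^{\ot m}$ of degree $-2$. The source is a bounded complex of projectives and the target is acyclic. So this map has the form $\ell h+h\ell$. Lift $h$ to a derivation $h:\FD\to\FJ^m$ of degree $-1$. Then $h^2$ takes values in $\FJ^{2m-1}\subset\FJ^{m+1}$. Hence
$$(\fd-h)^2=\fd^2-[\fd,h]+h^2$$
takes values in $\FJ^{m+1}$. These corrections converge, and the limit is a differential $\fd$ that lifts $\ell$.

This differential preserves $D$, because $D$ is topologically generated in degrees $\le n$, where it coincides with $\FD$. All the quotients $\FJ^m/\FJ^{m+1}$, $m\ge1$, are acyclic. By completeness $\FJ$ is acyclic, which is part (i) of the proposition. Part (ii) holds by Lemma \ref{linres}.\qed

\end{document}
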